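# Exact moduli of continuity for operator-scaling Gaussian random fields: a short proof with explicit constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang and Xiao (*Bernoulli* **21** (2015) 930–956) found the exact uniform and local moduli of continuity of an operator-scaling Gaussian field $X$ with exponent $E$, up to two unspecified positive constants. We derive both theorems from one Borel–Cantelli argument. It needs no local nondeterminism, entropy estimate, zero–one law, Gaussian comparison inequality or Jordan decomposition. It also shows that the constants are $\sigma\sqrt{2\operatorname{trace}E}$ and $\sigma\sqrt2$, where $\sigma^2$ is the largest variance of $X$ on the unit sphere of the quasi-metric $\tau_E$.

## 1. Introduction

An anisotropic random field may scale at different rates in different directions. Biermé, Meerschaert and Scheffler [4] modelled this by fields $X=\{X(t),t\in\mathbb R^N\}$ with stationary increments such that, for a matrix $E$ and every $r>0$,
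$$
\{X(r^Et),\,t\in\mathbb R^N\}\overset{d}{=}\{rX(t),\,t\in\mathbb R^N\}.
$$
They computed the critical Hölder exponents, and Biermé and Lacaux [3] bounded the modulus of continuity from above. In the Gaussian case, Li, Wang and Xiao [8, Theorems 4.2 and 5.1] obtained the exact uniform and local moduli by extending the method of Meerschaert, Wang and Xiao [11]. Their proof uses entropy estimates to make the limits finite and a zero–one law to make them constant. Positivity comes from strong local nondeterminism in the uniform case and from quantitative spectral truncation in the local case.

Two later papers are close to this one. Lee and Xiao [6] refined the method for fields with harmonizable-type representations. They obtained the local constant $\sqrt2$ in the canonical metric, and bounds for the uniform constant. Lee and Zhang [7] replaced strong local nondeterminism by an assumed correlation bound and Slepian's lemma, while keeping the entropy estimates and the zero–one law. Both papers require the canonical metric to be comparable to a coordinatewise gauge, which can fail when $E$ has a Jordan block (Example 6.2).

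The purpose of this paper is to prove the two theorems of [8], for every $E$ allowed there, by a much shorter argument that also gives the constants (Theorems 4.2 and 5.1). We know of no earlier identification of the uniform constant for general $E$. There are two ideas.

* We cover the parameter set by cells of the lattice $r^E\mathbb Z^N$. The normalized oscillation of $X$ has the same law on every cell at every scale, so a union bound gives the upper estimate. The number of cells is governed by $\det r^E$, and their shape never has to be computed.
* We approximate the kernel of one increment in $L^2$ by a kernel localized in space or in frequency. Well-separated copies of the new kernel give independent variables. The same union bound controls the error, so no rate of approximation is needed.

The two estimates match, which is why no zero–one law is required.

These ideas have classical antecedents. Truncating a moving-average kernel to obtain finite-range dependence is standard, and disjoint frequency bands are used in Talagrand [14] and in [6, 8, 11]. Theorem 3.1 is in the spirit of the law of Pickands [13] for stationary Gaussian maxima. Benassi, Jaffard and Roux [2] used localization in space and scale, through wavelets, to obtain both moduli for elliptic Gaussian fields. Parekh [12] derived Strassen laws from mixing families of linear operators preserving a Gaussian measure.

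Section 2 defines the field and lists the standard facts we use. Section 3 contains the Borel–Cantelli argument. Sections 4 and 5 apply it to the uniform and local moduli, and Section 6 gives examples.

Throughout, $\|\cdot\|$ is the Euclidean norm or its operator norm, $\|\cdot\|_2$ is an $L^2$ norm, and $|A|$ is the cardinality of a finite set $A$. Logarithms are natural, and $I=[0,1]^N$.

## 2. Preliminaries

The setting is that of [8]. Let $E$ be a real $N\times N$ matrix whose eigenvalues have real parts greater than $1$. Write $E'$ for its transpose, $Q=\operatorname{trace}E>1$, and $r^E=\exp(E\log r)$. Then
$$
\det r^E=r^Q,\qquad \|r^E\|\to0\quad\text{as }r\to0. \tag{2.1}
$$

Let $\tau=\tau_E$ be the radial part in the polar coordinates associated with $E$; see [10, Chapter 6] or [4, Section 2]. We use only that $\tau:\mathbb R^N\to[0,\infty)$ is continuous, vanishes exactly at $0$, tends to infinity at infinity, and satisfies $\tau(r^Ex)=r\tau(x)$. In particular, the sets $\{a\le\tau\le b\}$ are compact.

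Let $\mathcal H$ be the real Hilbert space of functions $f\in L^2(\mathbb R^N;\mathbb C)$ with $f(-\xi)=\overline{f(\xi)}$. Let $W(f)$ be the integral of $f\in\mathcal H$ against a Hermitian complex Gaussian white noise. Thus $W$ is a real, centered Gaussian process, linear in $f$, with $\mathbb E[W(f)W(g)]=\int f\bar g$. Orthogonal functions therefore give independent variables.

Let $\psi:\mathbb R^N\to[0,\infty)$ be continuous, even and positive away from $0$, with $\psi(r^{E'}\xi)=r\psi(\xi)$. The field is
$$
X(t)=W(g_t),\qquad g_t(\xi)=\frac{e^{i\langle t,\xi\rangle}-1}{\psi(\xi)^{1+Q/2}}. \tag{2.2}
$$
By [4, Theorem 4.1], it is well defined and stochastically continuous, hence continuous in $L^2$. Since $g_\theta\ne0$ for $\theta\ne0$,
$$
\sigma:=\max_{\tau(\theta)=1}\|g_\theta\|_2=\max_{\tau(\theta)=1}\|X(\theta)\|_2\in(0,\infty). \tag{2.3}
$$

For $t\in\mathbb R^N$ and $r>0$, put
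$$
(T_{t,r}f)(\xi)=r^{Q/2}e^{i\langle t,\xi\rangle}f(r^{E'}\xi).
$$
By (2.1), $T_{t,r}$ is a linear isometry of $\mathcal H$. The homogeneity of $\psi$ gives $T_{t,r}g_h=(g_{t+r^Eh}-g_t)/r$. Hence
$$
X_{t,r}(h):=\frac{X(t+r^Eh)-X(t)}{r}=W(T_{t,r}g_h)\quad\text{a.s.}, \tag{2.4}
$$
and *each field $X_{t,r}$ has the law of $X$*. Writing $h\neq0$ as $\tau(h)^E\theta$ with $\tau(\theta)=1$, we get
$$
\|X(t+h)-X(t)\|_2\le\sigma\tau(h). \tag{2.5}
$$

If $0<r=\tau(h)\le1$, then $0<\min_{\tau(\theta)=1}\|\theta\|\le\|r^{-E}h\|\le r^{-\|E\|}\|h\|$. Thus $\tau(h)=O(\|h\|^{1/\|E\|})$ near $0$. By (2.5) and Kolmogorov's criterion, $X$ has a continuous version, which we use from now on.

We need one fact about Gaussian suprema, the classical tail bound of Landau and Shepp [5] and Marcus and Shepp [9]. It is also immediate from the Borell–TIS inequality [1, Theorem 2.1.1].

**Lemma 2.1.** *Let $Z$ be a continuous centered Gaussian field on a compact set $K\subset\mathbb R^d$, with standard deviation at most $v$ at every point. For each $w>v$,*
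$$
\mathbb P\Big(\max_K|Z|>x\Big)\le e^{-x^2/(2w^2)}\qquad\text{for all sufficiently large }x.
$$

## 3. Maxima of rescaled increments

For a compact set $U\subset\mathbb R^N$ containing $0$, define
$$
M_U(t,r)=\max\left\{\frac{|X(s+h)-X(s)|}{\tau(h)}:\ s\in t+r^EU,\ \ \frac r2\le\tau(h)\le r\right\}.
$$
Call a sequence $(A_n)$ of finite sets of pairs $a=(t,r)$ *admissible* if the following hold.

* **(A1)** $|A_n|\ge2^n$ for all large $n$.
* **(A2)** For each $\varphi$ in a dense subset of $\mathcal H$ there is $c>0$ with this property: for all large $n$, some $B_n\subset A_n$ has $|B_n|\ge c|A_n|$, and the functions $T_a\varphi$, $a\in B_n$, are pairwise orthogonal.

**Theorem 3.1.** *If $(A_n)$ is admissible and $b_n=\sqrt{2\log|A_n|}$, then*
$$
\lim_{n\to\infty}\frac1{b_n}\max_{a\in A_n}M_U(a)=\sigma\qquad\text{a.s.}
$$

**Proof.** Let $Z$, $K$ and $v$ be as in Lemma 2.1. Let $Y_a$ be random variables, with arbitrary dependence, each distributed as $\max_K|Z|$. For $w'>w>v$ and large $n$,
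$$
\mathbb P\Big(\max_{a\in A_n}Y_a>w'b_n\Big)\le|A_n|^{1-(w'/w)^2}.
$$
This is summable by (A1), so the Borel–Cantelli lemma gives
$$
\limsup_{n\to\infty}\frac1{b_n}\max_{a\in A_n}Y_a\le v\qquad\text{a.s.} \tag{3.1}
$$

*Upper bound.* The substitution $s=t+r^Eu$, $h=r^Ek$ gives
$$
M_U(t,r)=\max_{u\in U,\ 1/2\le\tau(k)\le1}\frac{|X_{t,r}(u+k)-X_{t,r}(u)|}{\tau(k)}.
$$
Since $X_{t,r}$ has the law of $X$, we may apply (3.1) with $Y_a=M_U(a)$ and $Z(u,k)=(X(u+k)-X(u))/\tau(k)$. By (2.5) we may take $v=\sigma$. So the upper limit is at most $\sigma$.

*Lower bound.* Let $\theta$ attain the maximum in (2.3). Given $0<\varepsilon<\sigma$, choose $\varphi$ as in (A2) with $\|g_\theta-\varphi\|_2<\varepsilon$. Taking $u=0$ and $k=\theta$ above, and using (2.4), we obtain
$$
M_U(a)\ge|W(T_ag_\theta)|\ge|W(T_a\varphi)|-|W(T_a(g_\theta-\varphi))|\qquad\text{a.s.} \tag{3.2}
$$
The last term is distributed as $|W(g_\theta-\varphi)|$. It therefore satisfies (3.1) with $K$ a single point and $v=\varepsilon$.

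The variables $W(T_a\varphi)$, $a\in B_n$, are independent centered normals with standard deviation $\|\varphi\|_2>\sigma-\varepsilon$. The standard normal tail at $x$ is $e^{-(1+o(1))x^2/2}$. So each of them exceeds $(\sigma-\varepsilon)b_n$ with probability
$$
p_n=|A_n|^{-\gamma+o(1)},\qquad \gamma=\frac{(\sigma-\varepsilon)^2}{\|\varphi\|_2^2}<1.
$$
The probability that none does is
$$
(1-p_n)^{|B_n|}\le\exp\big(-c|A_n|^{1-\gamma+o(1)}\big),
$$
which is summable by (A1). By the Borel–Cantelli lemma and (3.2), the lower limit is at least $\sigma-2\varepsilon$ almost surely. Let $\varepsilon\to0$ along a sequence. ∎

## 4. Uniform modulus of continuity

Here we use many positions at one scale, and orthogonality comes from disjoint supports in space. Put $r_n=2^{-n}$. For a cube $D\subset\mathbb R^N$, let
$$
A_n(D)=\{(t,r_n):\ t\in D\cap r_n^E\mathbb Z^N\}.
$$

**Lemma 4.1.** *The sequence $(A_n(D))$ is admissible, and $|A_n(D)|\sim\operatorname{vol}(D)\,2^{nQ}$.*

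**Proof.** Fix an integer $m\ge1$. By (2.1), the cells of the lattice $r_n^E(m\mathbb Z^N)$ have volume $m^N2^{-nQ}$ and diameter tending to $0$. Comparing volumes gives
$$
|D\cap r_n^E(m\mathbb Z^N)|\sim m^{-N}\operatorname{vol}(D)\,2^{nQ}. \tag{4.1}
$$
The case $m=1$ gives the stated asymptotics, and (A1) follows since $Q>1$.

By Plancherel's theorem, the functions $\varphi(\xi)=\int e^{i\langle x,\xi\rangle}f(x)\,dx$, with $f\in L^2$ real and compactly supported, are dense in $\mathcal H$. Given such an $f$, take $m$ larger than the diameter of its support. The translates $f(\cdot-k)$, $k\in m\mathbb Z^N$, have disjoint supports, so their transforms $T_{k,1}\varphi$ are orthogonal. Since $T_{0,r_n}$ is an isometry, the functions
$$
T_{r_n^Ek,\,r_n}\varphi=T_{0,r_n}T_{k,1}\varphi,\qquad k\in m\mathbb Z^N,
$$
are orthogonal too. By (4.1), condition (A2) holds with $c=m^{-N}/2$. ∎

The next result is [8, Theorem 4.2], with the value of the constant added.

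**Theorem 4.2.** *Let $X$ be given by (2.2) and $\sigma$ by (2.3). Then*
$$
\lim_{r\to0}\ \sup_{\substack{s,t\in I\\0<\tau(s-t)\le r}}\frac{|X(s)-X(t)|}{\tau(s-t)\sqrt{\log(1+\tau(s-t)^{-1})}}=\sigma\sqrt{2Q}\qquad\text{a.s.} \tag{4.2}
$$

**Proof.** Let
$$
\Delta_n=\sup\left\{\frac{|X(s+h)-X(s)|}{\tau(h)}:\ s,\,s+h\in I,\ \ r_{n+1}\le\tau(h)\le r_n\right\}.
$$
Put $D^-=[1/3,2/3]^N$ and $D^+=[-1,2]^N$. For large $n$,
$$
\max_{a\in A_n(D^-)}M_I(a)\le\Delta_n\le\max_{a\in A_n(D^+)}M_I(a). \tag{4.3}
$$
Indeed, all points used in $M_I(t,r_n)$ lie in $t+r_n^E(I+\{\tau\le1\})$. By (2.1), they are within distance $1/3$ of $t$ once $n$ is large, which gives the left inequality. For the right one, each $s\in I$ lies in a cell $t+r_n^EI$ with $t\in r_n^E\mathbb Z^N$, and then $t\in D^+$.

By Lemma 4.1, Theorem 3.1 applies to both ends of (4.3), with $b_n^2\sim2Qn\log2$. Hence
$$
\frac{\Delta_n}{\sqrt{n\log2}}\to\sigma\sqrt{2Q}\qquad\text{a.s.}
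$$
Uniformly on the shell $r_{n+1}\le\tau(h)\le r_n$, we have $\log(1+\tau(h)^{-1})=n\log2+O(1)$. So the supremum of the ratio in (4.2) over the $n$th shell tends to $\sigma\sqrt{2Q}$. The shells with $n\ge k$ have union $\{0<\tau\le r_k\}$, and the supremum in (4.2) is monotone in $r$. The theorem follows. ∎

## 5. Law of the iterated logarithm

The next result is [8, Theorem 5.1], again with the value of the constant.

**Theorem 5.1.** *For each fixed $t_0\in\mathbb R^N$,*
$$
\lim_{r\to0}\ \sup_{0<\tau(h)\le r}\frac{|X(t_0+h)-X(t_0)|}{\tau(h)\sqrt{\log\log(1+\tau(h)^{-1})}}=\sigma\sqrt2\qquad\text{a.s.} \tag{5.1}
$$

This time we use many scales at one position, and orthogonality comes from disjoint supports in frequency.

**Lemma 5.2.** *The sets $A_n=\{(t_0,2^{-j}):\ j\in\mathbb Z,\ 2^n\le j<2^{n+1}\}$ form an admissible sequence.*

**Proof.** We have $|A_n|=2^n$. The symmetric sets $\{2^{-m}<\psi\le2^m\}$, $m=1,2,\dots$, increase to $\mathbb R^N\setminus\{0\}$. So the functions $\varphi\in\mathcal H$ vanishing outside one of them are dense. For such $\varphi$ and $m$, the function $T_{t_0,2^{-j}}\varphi$ vanishes outside $\{2^{j-m}<\psi\le2^{j+m}\}$. These sets are disjoint as $j$ runs through the multiples of $2m$. Thus (A2) holds with $c=1/(4m)$. ∎

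**Proof of Theorem 5.1.** Let $S_n=\{h:\ 2^{-2^{n+1}}\le\tau(h)\le2^{-2^n}\}$. Theorem 3.1 with $U=\{0\}$ and the sets of Lemma 5.2 says that
$$
\frac1{\sqrt{n\log2}}\max_{h\in S_n}\frac{|X(t_0+h)-X(t_0)|}{\tau(h)}\to\sigma\sqrt2\qquad\text{a.s.}
$$
Uniformly on $S_n$, we have $\log\log(1+\tau(h)^{-1})=n\log2+O(1)$. So the maximum over $S_n$ of the ratio in (5.1) tends to $\sigma\sqrt2$. Since $\bigcup_{n\ge k}S_n=\{0<\tau\le2^{-2^k}\}$, monotonicity in $r$ gives (5.1). ∎

## 6. Examples and remarks

The proofs above do not depend on this section.

**Example 6.1.** The function $d(h)=\|X(h)\|_2$ has all the properties of $\tau$ listed in Section 2, so it may replace $\tau$ throughout. Then $\sigma=1$. In the canonical metric the two constants are therefore $\sqrt{2Q}$ and $\sqrt2$, whatever $\psi$ is.

Fractional Brownian motion of index $H$ corresponds to $E=H^{-1}\mathrm{Id}$, with $\psi$ the multiple of $\|\xi\|^H$ for which $d(h)=\|h\|^H$. Here $Q=N/H$, and (4.2) gives the classical modulus $\|h\|^H\sqrt{2N\log(1/\|h\|)}$. For $N=1$ and $H=1/2$ this is Lévy's theorem.

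**Example 6.2.** Consider the exponent studied in [8, Example 6.2]:
$$
E=\begin{pmatrix}a&0\\1&a\end{pmatrix},\qquad r^E=r^a\begin{pmatrix}1&0\\\log r&1\end{pmatrix},\qquad a>1.
$$
The constants in (4.2) and (5.1) are $2\sigma\sqrt a$ and $\sigma\sqrt2$.

For $r<1$, the points $x=(r^a,r^a\log r)$ and $y=(0,r^a\log r)$ satisfy
$$
\tau(x)=r\,\tau(1,0),\qquad \tau(y)=r|\log r|^{1/a}\,\tau(0,-1).
$$
Hence $\tau(y)/\tau(x)\to\infty$ as $r\to0$, and the same holds for $d$. A gauge $\max_i\phi_i(|x_i|)$ with nondecreasing $\phi_i$ is no larger at $y$ than at $x$, so it cannot be comparable to $d$. This field thus falls outside the hypotheses of [6] and [7].

**Remark 6.1.** Strong local nondeterminism [8, Theorem 3.2] was not needed above, but it has other uses. It states that for some $c>0$, all $n$, and all $t,t^1,\dots,t^n$,
$$
\operatorname{Var}\big(X(t)\mid X(t^1),\dots,X(t^n)\big)\ge c\min_{0\le k\le n}\tau(t-t^k)^2,\qquad t^0=0.
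$$
For completeness we record the argument of [8], shortened only by rescaling first. By (2.4) we may assume that the minimum is $1$. Fix $\chi\in C_c^\infty(\{\tau<1\})$ with $\chi(0)=1$, and write $\chi(x)=\int e^{-i\langle x,\xi\rangle}\beta(\xi)\,d\xi$ with $\beta$ a Schwartz function. For real $u_1,\dots,u_n$ and $u_0=1-\sum_{k\ge1}u_k$, the Cauchy–Schwarz inequality gives
$$
1=\chi(0)-\sum_{k=0}^nu_k\chi(t-t^k)\le\Big\|g_t-\sum_{k=1}^nu_kg_{t^k}\Big\|_2\,\big\|\beta\psi^{1+Q/2}\big\|_2 .
$$
The last factor is a finite constant, because homogeneity forces $\psi$ to grow at most polynomially. Minimizing over $u_1,\dots,u_n$ proves the inequality.
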